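# The query complexity of testing submodularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the query complexity of testing submodularity of $f:\{0,1\}^n\to\mathbb R$ up to a constant factor in the exponent. For every constant $\varepsilon\in(0,1)$ it is $2^{\Theta(\sqrt n\log n)}$. The best previous lower bound was $2^{\sqrt n/5}$, for $\varepsilon<10^{-8}$. We also determine the dependence on $\varepsilon$ down to $\varepsilon=2^{-n}$. The lower bounds hold for adaptive testers with two-sided error, and for quantum testers. On grids of side $k$ and any fixed dimension $d\ge6$, the complexity is $k^{\Theta(d)}$.

## 1. Introduction

A function $f:\{0,1\}^n\to\mathbb R$ is *submodular* if $f(x)+f(y)\ge f(x\wedge y)+f(x\vee y)$ for all $x,y$. It is *$\varepsilon$-far* if it differs from every submodular function on at least an $\varepsilon$ fraction of the domain. An *$\varepsilon$-tester* queries values of $f$, accepts submodular functions with probability at least $2/3$, and rejects $\varepsilon$-far functions with probability at least $2/3$. Let $Q(n,\varepsilon)$ be the least query complexity of a randomized, possibly adaptive, $\varepsilon$-tester.

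### Previous results

Parnas, Ron and Rubinfeld [PRR] introduced the problem on grids. They gave a tester with polylogarithmic query complexity in dimension two and left higher dimensions open.

On the hypercube, Seshadhri and Vondrák [SV] analysed the *square tester*, which checks random two-dimensional faces. They showed that $(1/\varepsilon)^{O(\sqrt n\log n)}$ queries suffice for $\varepsilon<e^{-5}$. For a long time only polynomial lower bounds were known (see [SV, BBM]). The recent paper [BT, Theorem 1.1] proves $Q(n,\varepsilon)\ge2^{\sqrt n/5}$ for $\varepsilon<10^{-8}$. So for small constant $\varepsilon$ the best known bounds were
$$2^{\Omega(\sqrt n)}\le Q(n,\varepsilon)\le2^{O(\sqrt n\log n)}.$$

### New results

We close this gap. Logarithms are to base 2. Put
$$\lambda=\max\{1,\log(1/\varepsilon)\},\qquad L(n,\varepsilon)=\sqrt{n\lambda}\,\log(2n/\lambda).$$

**Theorem 1.** For every $\gamma\in(0,1)$ there are constants $c,C,n_0>0$ such that, for all $n\ge n_0$ and $2^{-n}\le\varepsilon\le1-\gamma$,
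$$2^{cL(n,\varepsilon)}\le Q(n,\varepsilon)\le2^{CL(n,\varepsilon)}.$$
The lower bound also holds for quantum testers. It uses only functions whose values are $O(n)$-bit integers.

The lower bound is the new part. The upper bound is the argument of [SV] with its parameters optimized. The theorem has three consequences.

- For every constant $\varepsilon\in(0,1)$, $Q(n,\varepsilon)=2^{\Theta(\sqrt n\log n)}$. This many queries are needed even to reject functions that agree with no submodular function on 1% of the cube.
- Throughout the stated range, adaptivity, two-sided error and quantum queries give at most a polynomial saving over the square tester.
- The least possible density of violated squares in an $\varepsilon$-far function is $2^{-\Theta(L(n,\varepsilon))}$. Section 7 shows that it is at least this large, and a larger value would let the square tester beat the lower bound. In [SV] it was placed between $\varepsilon^{O(\sqrt n\log n)}$ and $\varepsilon^{4.8}$.

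The same construction shows that the polylogarithmic bound of [PRR] does not extend to all fixed dimensions.

**Theorem 2.** Fix $d\ge6$ and let $p=\lfloor d/3\rfloor-1$. As $k\to\infty$, every $10^{-3}$-tester for submodularity on $\{0,\dots,k-1\}^d$ makes $\Omega_d(k^{p/16})$ queries.

We do not determine the constants in the exponents, or the grid cases $d=3,4,5$.

### Method

We adapt the method that Levi and Waingarten [LW] used for tolerant junta and unateness testing. They use a random indexing function to attach small gadgets, encoding pieces of a graph, to parts of the cube. The distance to the property is then governed by a global parameter of the graph, while the tester sees only random samples from it.

Our graph is tripartite and edge-weighted, with $N$ vertices in each part. It has about $N^2/2$ triangles of negative weight, and they are edge-disjoint. So a constant fraction of the edges must be removed to destroy them all, yet a sample of $o(N^{1/3})$ vertices is unlikely to contain one. The triangle removal lemma [RS] forbids this behaviour for triangles in unweighted graphs. Our weights come from expanding a square, as in [ALW].

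A gadget on three variables turns each negative triangle into a violated square. The violation cannot be repaired locally, because the relevant marginal values are constant along large subcubes. A similar rigidity of linear pieces appears in [SV].

The indexing functions are uniformly random. A point near the middle of the cube has $n^{\Theta(\sqrt n)}$ points $\sqrt n$ levels below it, and a random labelling is equidistributed on all these sets even when $N=n^{\Theta(\sqrt n)}$. This is the source of the factor $\log n$ in the exponent.

## 2. Preliminaries

We work with *supermodular* functions, the negatives of submodular functions. Write $\operatorname{dist}(g)$ for the least fraction of values of $g$ that must be changed to make it supermodular.

A *grid* is a product of sets $\{0,\dots,k-1\}$, ordered coordinatewise, and $|x|$ is the sum of the coordinates of $x$. The *mixed difference* of $g$ on the square at $x$ in directions $a\ne b$ is
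$$g(x+e_a+e_b)-g(x+e_a)-g(x+e_b)+g(x).$$
A function is supermodular if and only if all its mixed differences are nonnegative. Summing over squares shows that, for any split of the coordinates into two groups, a supermodular $g$ satisfies
$$g(p',q')-g(p,q')-g(p',q)+g(p,q)\ge0\qquad(p\le p',\ q\le q').\tag{1}$$
Adding an affine function or dummy variables does not change $\operatorname{dist}$.

Besides the Chernoff–Hoeffding bounds, we use three published results.

**Fact A** [E45]. If $Y_1,\dots,Y_s$ are independent and each is uniform on two distinct reals, then their sum takes any given value with probability at most $\binom{s}{\lfloor s/2\rfloor}2^{-s}\le(s+1)^{-1/2}$.

**Fact B** [E64]. For every $t$ and $\beta>0$ there is $J$ such that every subset of $[J]^t$ of density at least $\beta$ contains a product of $t$ three-element sets.

**Fact C** [Z]. Let $\pi:U\to[M]$ and $\tau:[M]\to V$ be independent uniformly random functions between finite sets. A quantum algorithm making $q$ queries distinguishes $\tau\circ\pi$ from a uniformly random function $U\to V$ with advantage $O(q^3/M)$.

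## 3. The gadget

Let $N\ge2$ and $\Sigma=\{0,\dots,N-1\}$. For $\sigma\in\Sigma^3$ define
$$\phi_1=(\sigma_2+\sigma_3-N+1)^2-1,\qquad \phi_2=\sigma_1^2+2\sigma_1(\sigma_3-N+1),\qquad \phi_3=2\sigma_1\sigma_2.$$
Then $|\phi_i|\le2N^2$, and $\phi_i$ does not depend on $\sigma_i$. These are the edge weights of our tripartite graph. The weight of a triangle is
$$\phi_1+\phi_2+\phi_3=(\sigma_1+\sigma_2+\sigma_3-N+1)^2-1.\tag{2}$$

Let $X=X_1\times X_2\times X_3$ be a product of three grids, called *blocks*, and let $H=\max_{x_1\in X_1}|x_1|$. A *labelling* $h$ is a triple of functions $h_i:X_i\to\Sigma$. We regard each $\phi_i$ as a function on $X$ by substituting $\sigma_j=h_j(x_j)$. Call $x\in X$ *negative* if
$$h_1(x_1)+h_2(x_2)+h_3(x_3)=N-1.$$
The quantity (2) equals $-1$ at negative points and is nonnegative elsewhere.

For $z=(u,v,w)\in\{0,1\}^3$ put
$$\psi(x,z)=(1-w)\big[uv\,\phi_1(x)-u(1-v)\,\phi_2(x)-(1-u)v\,\phi_3(x)\big],$$
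$$\rho_1(z)=(1-w)(u+v)+2w,\qquad\rho_2(z)=u+v+wv,\qquad\rho_3(z)=u+v+wu.$$
With $K=8N^2$, define $g_h:X\times\{0,1\}^3\to\mathbb Z$ by
$$g_h(x,z)=\psi(x,z)+K\Big(\sum_{i=1}^3\rho_i(z)|x_i|+|x|^2+(H+1)\,w(u+v)\Big).$$

For an edge $e$ of $\{0,1\}^3$, let $D_e$ denote the value at its upper end minus the value at its lower end. Direct calculation gives the following table.

| edge $e$ | $(D_e\rho_1,D_e\rho_2,D_e\rho_3)$ | $D_e\psi$ |
|---|---|---|
| any edge in the face $w=0$ | $(1,1,1)$ | not needed |
| direction $u$, in the face $w=1$ | $(0,1,2)$ | $0$ |
| direction $v$, in the face $w=1$ | $(0,2,1)$ | $0$ |
| direction $w$, at $(u,v)=(0,0)$ | $(2,0,0)$ | $0$ |
| direction $w$, at $(u,v)=(1,0)$ | $(1,0,1)$ | $\phi_2$ |
| direction $w$, at $(u,v)=(0,1)$ | $(1,1,0)$ | $\phi_3$ |
| direction $w$, at $(u,v)=(1,1)$ | $(0,1,1)$ | $-\phi_1$ |

The table shows that
$$\text{if }D_e\rho_i=0,\text{ then }D_eg_h(x)\text{ does not depend on }x_i.\tag{3}$$

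**Lemma 3.** If $h$ has no negative point, then $g_h$ is supermodular.

*Proof.* Since $|\psi|\le2N^2$, every mixed difference of $\psi$ is at least $-K$. There are four kinds of square.

1. *Both directions lie in $X$.* The term $K|x|^2$ contributes $2K$, and the only other contribution comes from $\psi$.
2. *One direction lies in $X_i$ and the other is an edge $e$ of $\{0,1\}^3$.* If $D_e\rho_i\ge1$, the mixed difference is at least $K-K=0$. Otherwise it is zero by (3).
3. *The directions are $(w,u)$ or $(w,v)$.* The mixed difference of $\rho_1$ is $-1$, and those of $\rho_2,\rho_3$ are nonnegative. The total is at least $-K-K|x_1|+K(H+1)\ge0$.
4. *The directions are $(u,v)$.* Only $\psi$ contributes, and the mixed difference is $(1-w)(\phi_1+\phi_2+\phi_3)$. This is nonnegative by (2). ∎

A *cross* consists of points $y^-\le x\le y^+$ of $X$, called its *bottom*, *centre* and *top*. Its six *arms* are obtained from $x$ by replacing one block $x_i$ with $y_i^-$ or $y_i^+$. The cross is *active* if its centre is negative.

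**Lemma 4.** Let $S$ be the set of arms of an active cross. No supermodular function agrees with $g_h$ on $S\times\{0,1\}^3$.

*Proof.* Suppose $\tilde g$ does. Let $e$ be an edge that does not lie in the face $w=0$. By the table, $D_e\rho_i=0$ for some $i$. Let $a^-\le x\le a^+$ be the two arms that modify block $i$. By (3) and (1),
$$D_eg_h(x)=D_e\tilde g(a^-)\le D_e\tilde g(x)\le D_e\tilde g(a^+)=D_eg_h(x).$$
These edges form a connected spanning subgraph of $\{0,1\}^3$, so $\tilde g(x,\cdot)-g_h(x,\cdot)$ is constant. The mixed difference of $\tilde g$ on the face $w=0$ over $x$ therefore equals that of $g_h$, which is $-1$. This is a contradiction. ∎

**Corollary 5.** Suppose a random cross is active with probability at least $1/2$, and each of its six arms takes each value with probability at most $\Delta/|X|$. Then $\operatorname{dist}(g_h)\ge1/(96\Delta)$.

*Proof.* Let $\tilde g$ be a closest supermodular function. Call $a\in X$ *bad* if $\tilde g(a,\cdot)\ne g_h(a,\cdot)$. At most an $8\operatorname{dist}(g_h)$ fraction of $X$ is bad. By Lemma 4 every active cross has a bad arm. Hence $1/2\le6\Delta\cdot8\operatorname{dist}(g_h)$. ∎

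Every random cross below starts from a *random label triple*. This is a uniformly random $\sigma\in\Sigma^3$ subject to $\sigma_1+\sigma_2+\sigma_3\equiv-1\pmod N$. Any two of its entries are independent and uniform, and they determine the third. Its sum equals $N-1$ with probability $\binom{N+1}{2}/N^2>1/2$.

## 4. Reduction to sampling

A query reveals only a few labels, that is, a few random vertices of the graph. The tester therefore cannot distinguish the whole graph from a blow-up of a small random induced subgraph. This device is standard in graph property testing; see [AS].

**Lemma 6.** Let $N\ge10^8$. Suppose each labelling $h$ determines a function $F_h$ such that:

1. each value of $F_h$ can be computed from at most $t$ evaluations of each $h_i$;
2. $F_h$ is supermodular whenever $h$ has no negative point;
3. for uniformly random $h$, $\operatorname{dist}(F_h)\ge\varepsilon$ with probability at least $0.99$.

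Then every $\varepsilon$-tester makes $\Omega(N^{1/8}/t)$ queries, and every quantum $\varepsilon$-tester makes $\Omega(N^{1/12}/t)$ queries.

*Proof.* Let $M=\lfloor N^{1/4}\rfloor$. Define a second distribution on labellings by $h_i=\tau_i\circ\pi_i$, where all the maps $\pi_i:X_i\to[M]$ and $\tau_i:[M]\to\Sigma$ are independent and uniformly random. Under this distribution a negative point exists with probability at most $M^3/N\le0.01$.

A tester thus accepts with probability at least $0.66$ under the second distribution, and at most $0.35$ under the uniform one.

Suppose it makes $q$ classical queries, and sample $\pi_i,\tau_i$ as they are needed. Until some $\pi_i$ takes the same value at two distinct evaluated points, each new point receives a fresh uniform label, exactly as under the uniform distribution. Such a collision has probability at most $3(tq)^2/M$. Hence $tq=\Omega(M^{1/2})$.

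A quantum query to $F_h$ can be simulated with $2t$ quantum queries to each $h_i$. Applying Fact C to $h_1,h_2,h_3$ in turn bounds the advantage by $O((tq)^3/M)$. Hence $tq=\Omega(M^{1/3})$. ∎

## 5. Random crosses in the hypercube

In Sections 5 and 6, $X_i=\{0,1\}^m$ with $m$ large and even. Let $\Lambda_\ell\subseteq\{0,1\}^m$ be the level of points of weight $\ell$. For an integer $R$ with $m^{1/4}\le R\le m/16$, set
$$D=\Big(\frac m{4R}\Big)^R,\qquad N=\lfloor\sqrt D\rfloor.\tag{4}$$
Note that $4^{m^{1/4}}\le D\le2^m$.

For each integer $\ell\in[m/4,3m/4]$, consider the following *test sets*:

- the level $\Lambda_\ell$;
- for each $y\in\Lambda_{\ell-R}\cup\Lambda_{\ell+R}$, the set of points of $\Lambda_\ell$ comparable with $y$.

Call $h$ *balanced* if, on every test set, each $h_i$ takes each label with frequency in $[(1-1/m)/N,\ (1+1/m)/N]$.

**Lemma 7.** A uniformly random $h$ is balanced with probability $1-o(1)$, uniformly in $R$.

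*Proof.* A test set of the second kind has size $\binom{\ell+R}R$ or $\binom{m-\ell+R}R$, and both are at least $D$. A test set of the first kind contains one of the second kind. There are at most $m(2^m+1)$ test sets. By the Chernoff bound, the failure probability is at most
$$6Nm(2^m+1)\exp\!\big(-D/(3m^2N)\big).$$
This is $o(1)$, because $N\le2^m$ and $D/N\ge2^{m^{1/4}}$. ∎

Fix a balanced $h$ and integers $\ell_1,\ell_2,\ell_3\in[m/4,3m/4]$. The *random cross at levels $(\ell_1,\ell_2,\ell_3)$* is generated as follows. Draw a random label triple $\sigma$. Then, independently for each $i$:

- draw $x_i$ uniformly from $\Lambda_{\ell_i}\cap h_i^{-1}(\sigma_i)$;
- for each sign, draw $y_i^\pm$ uniformly from the points of $\Lambda_{\ell_i\pm R}$ comparable with $x_i$.

This cross is active with probability greater than $1/2$.

**Lemma 8.** The bottom, the top and each arm of this cross are each supported on a product of three levels. Each has point probabilities within a factor $1+O(1/m)$ of the uniform distribution on its product.

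*Proof.* Condition on $\sigma$, which makes the three blocks independent. By balance, for $a\in\Lambda_{\ell_i}$,
$$\Pr[x_i=a\mid\sigma]=(1+O(1/m))\,\frac{N\,\mathbf 1[h_i(a)=\sigma_i]}{|\Lambda_{\ell_i}|}.\tag{5}$$
Fix a sign. The comparability graph between $\Lambda_{\ell_i}$ and $\Lambda_{\ell_i\pm R}$ is biregular. Let its degrees on these two sides be $d$ and $d'$, so that $d|\Lambda_{\ell_i}|=d'|\Lambda_{\ell_i\pm R}|$. Each $y\in\Lambda_{\ell_i\pm R}$ has $(1+O(1/m))d'/N$ neighbours with label $\sigma_i$. Hence
$$\Pr[y_i^\pm=y\mid\sigma]=(1+O(1/m))\,\frac{d'}N\cdot\frac N{|\Lambda_{\ell_i}|}\cdot\frac1d=\frac{1+O(1/m)}{|\Lambda_{\ell_i\pm R}|}.\tag{6}$$
This proves the claim for the top and the bottom.

A specified value of an arm fixes two blocks of $x$, so it is consistent with exactly one label triple. That triple has probability $N^{-2}$. Multiplying by two factors of the form (5) and one of the form (6) proves the claim for arms. ∎

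**Proposition 9.** If $\sqrt m\le R\le m/16$ and $h$ is balanced, then $\operatorname{dist}(g_h)\ge2^{-80R^2/m}$.

*Proof.* For $0\le j\le2R$,
$$\binom m{m/2\pm j}\ge\binom m{m/2}\Big(1-\frac{2j}m\Big)^j\ge\frac{2^m}{\sqrt{2m}}\,e^{-16R^2/m}.$$
Choose $\ell_1,\ell_2,\ell_3$ independently and uniformly from $\{m/2,\dots,m/2+\lceil\sqrt m\rceil-1\}$, and take the random cross at these levels. Every block of every arm has weight within $2R$ of $m/2$. For each of the six arms, its value determines the $\ell_i$. By Lemma 8, it takes any given value with probability at most
$$2m^{-3/2}\big(\sqrt{2m}\,e^{16R^2/m}\,2^{-m}\big)^3\le6e^{48R^2/m}/|X|.$$
Corollary 5 gives $\operatorname{dist}(g_h)\ge e^{-48R^2/m}/576$. Since $R^2\ge m$, this is at least $2^{-80R^2/m}$. ∎

**Proof of the lower bound in Theorem 1 when $\lambda\ge6400$.** Let $m$ be the largest even integer with $3m+3\le n$. For large $n$ we have $\lambda\le n\le4m$. Put $R=\lfloor\sqrt{m\lambda}/40\rfloor$. Then
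$$\sqrt m\le R\le m/20,\qquad 80R^2/m\le\lambda.$$
By Lemma 7 and Proposition 9, $\operatorname{dist}(g_h)\ge2^{-\lambda}=\varepsilon$ with probability $1-o(1)$.

Also $m/(4R)\ge10\sqrt{m/\lambda}\ge\sqrt{2n/\lambda}$, so
$$\log N\ge\frac R4\log\frac{2n}\lambda-1=\Omega(L(n,\varepsilon)).$$
Pad $g_h$ to $n$ variables and apply Lemmas 3 and 6 with $t=1$. ∎

This already gives $2^{\Omega(\sqrt n\log n)}$ for a small constant $\varepsilon$.

## 6. Amplifying the distance to $1-\gamma$

We will add together constantly many copies of the construction on disjoint variables. The analysis needs long increasing sequences of obstructions, so we first replace each of the three gadget bits by the parity of $m$ bits.

### 6.1 Replacing bits by parities

Let $\Omega=X\times(\{0,1\}^m)^3=\{0,1\}^{9m}$. For $(x,\xi)\in\Omega$ put $s_b=|\xi_b|$ for $b=1,2,3$, and $z(\xi)=(s_1,s_2,s_3)\bmod2$. Define
$$G_h(x,\xi)=g_h(x,z(\xi))+K'\sum_{b=1}^3\Big\lfloor\frac{s_b}2\Big\rfloor\Big(|x|+\sum_{b'\ne b}s_{b'}\Big)+K''\sum_{b=1}^3s_b^2.$$
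Here $K'=4\max_h\|g_h\|_\infty$. The constant $K''$ is twice the maximum, over all $h,x,\xi$, of the absolute value of the sum of the first two terms.

A *window* is a product $\prod_{b=1}^3\{\xi_b^0,\xi_b^1\}$, where each $\xi_b^0<\xi_b^1$ is an edge of $\{0,1\}^m$ and $|\xi_b^0|$ is even. A *frame* consists of a cross and a window, and it is *active* if its cross is. Its 48 *points* are the pairs (arm, vertex of the window). They all lie between its *bottom* $(y^-,\xi^0)$ and its *top* $(y^+,\xi^1)$.

**Lemma 10.**

(a) If $h$ has no negative point, then $G_h$ is supermodular.

(b) If $\tilde G$ is supermodular on $\Omega$, then $\tilde G-G_h$ is not constant on the points of any active frame.

*Proof.* (a) If both directions of a square lie in the same $\xi_b$, the third term contributes $2K''$, which dominates the other two.

On every other square, the third term contributes zero and each product in the second term contributes a nonnegative amount. If some direction takes an $s_b$ from odd to even, then the second term contributes at least $K'$, which dominates the first. Otherwise the square maps, preserving order, to a square of $X\times\{0,1\}^3$, and Lemma 3 applies.

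(b) On the subcube $X\times(\text{window})$, the function $G_h$ equals $g_h$ plus an affine function. Apply Lemma 4. ∎

### 6.2 Increasing sequences of frames

**Lemma 11.** For every $J$ and $\eta>0$ there is $\delta>0$ such that the following holds for all large even $m$. Let $R=\lfloor\delta\sqrt m\rfloor$ and let $h$ be balanced. There is a random sequence of frames $C_1,\dots,C_J$ such that:

1. the top of $C_j$ is at most the bottom of $C_{j+1}$, for each $j<J$;
2. each $C_j$ is active with probability at least $0.45$;
3. for each $j$, a uniformly random point of $C_j$ is within total variation distance $\eta$ of uniform on $\Omega$.

*Proof.* Draw independent $\mathrm{Bin}(m,1/2)$ variables $\ell_1,\ell_2,\ell_3,r_1,r_2,r_3$, each conditioned to lie in $[m/3,2m/3]$. This conditioning changes their law by $o(1)$ in total variation.

Given these variables, the cross of $C_j$ will have the law of the random cross at levels $(\ell_i+2jR)_{i=1}^3$. By Lemma 8, the top of cross $j$ and the bottom of cross $j+1$ are both $O(1/m)$-close to uniform on $\prod_i\Lambda_{\ell_i+(2j+1)R}$.

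Generate the crosses in order. Given cross $j$, draw the bottom of cross $j+1$ using an optimal coupling of its law with the law of the top of cross $j$. Then draw the rest of cross $j+1$ from its conditional law given its bottom. Each cross has the required law. With probability $1-O(J/m)$, every top equals the next bottom.

For the windows, draw an independent uniformly random maximal chain of $\{0,1\}^m$ for each $b$. The window of $C_j$ uses the edge of this chain between levels $2\lfloor r_b/2\rfloor+2j$ and $2\lfloor r_b/2\rfloor+2j+1$.

Now fix $j$ and one of the six arms, and choose a vertex of the window using three uniform bits. Given these bits and the six initial variables, the resulting point is $O(1/m)$-close to uniform on a product of six levels. It remains to compare the six level indices, which are independent, with $\mathrm{Bin}(m,1/2)$.

The binomial law is unimodal, with largest atom $O(m^{-1/2})$. So shifting it by $a$ changes it by $O(|a|/\sqrt m)$ in total variation. Replacing its lowest bit by a uniform bit changes it by $O(1/\sqrt m)$. All our shifts are at most $(2J+1)R$. The point is therefore within $O(J\delta)+o(1)$ of uniform on $\Omega$.

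Finally, condition on the event that all the couplings succeed. This gives property 1 and changes all probabilities by $o(1)$. Properties 2 and 3 follow when $\delta$ is a small enough multiple of $\eta/J$. ∎

### 6.3 Sums of copies

**Proposition 12.** Let $\gamma\in(0,1)$ and $t=\lceil2000/\gamma^2\rceil$. There is $\delta>0$ such that, for all large even $m$, for $R=\lfloor\delta\sqrt m\rfloor$ and for every balanced $h$, the function
$$F_h(\omega_1,\dots,\omega_t)=\sum_{a=1}^tG_h(\omega_a)$$
on $\Omega^t$ has $\operatorname{dist}(F_h)>1-\gamma$.

*Proof.* Take $J$ from Fact B for this $t$ and $\beta=\gamma/4$. Take $\delta$ from Lemma 11 for this $J$ and $\eta=\gamma/(4t)$. Suppose that $\tilde F$ is supermodular and that $E=\tilde F-F_h$ vanishes on at least a $\gamma$ fraction of $\Omega^t$.

*Step 1: a box on whose corners $E$ vanishes.* For each $a\in[t]$, draw an independent sequence $C_{a,1},\dots,C_{a,J}$ from Lemma 11. Number the points of each frame from 1 to 48. A pair $(\mathbf j,\mathbf p)\in[J]^t\times[48]^t$ specifies a point of $\Omega^t$, whose $a$th component is point $p_a$ of $C_{a,j_a}$.

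Call the pair *good* if $E$ vanishes at this point and at least $t/4$ of the frames $C_{a,j_a}$ are active. By Lemma 11 and Hoeffding's inequality, the expected density of good pairs is at least
$$\gamma-t\eta-e^{-0.08t}\ge\gamma/2.$$
Fix sequences for which this density is at least $\gamma/2$.

Call $\mathbf j$ *rich* if $(\mathbf j,\mathbf p)$ is good for at least a $\gamma/4$ fraction of all $\mathbf p$. Good pairs with $\mathbf j$ rich have density at least $\gamma/4$. So for some $\mathbf p^*$, the set
$$\{\mathbf j:\ \mathbf j\text{ is rich and }(\mathbf j,\mathbf p^*)\text{ is good}\}$$
has density at least $\gamma/4$ in $[J]^t$. By Fact B it contains a product $\prod_a\{j_a^-,j_a,j_a^+\}$ with $j_a^-<j_a<j_a^+$.

Let $\alpha_a$ be point $p_a^*$ of $C_{a,j_a^-}$, and let $\beta_a$ be point $p_a^*$ of $C_{a,j_a^+}$. Then $E$ vanishes on $\prod_a\{\alpha_a,\beta_a\}$. Moreover, every point of the middle frame $C_{a,j_a}$ lies between $\alpha_a$ and $\beta_a$.

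*Step 2: $E$ is additive on the box $[\alpha,\beta]$.* Fix $a$, and write a subscript $-a$ for the components other than $a$. Since $F_h$ is a sum over the copies, $E$ satisfies (1) for the split into copy $a$ and the rest.

Let $\alpha\le\omega\le\beta$. The array
$$\{\alpha_a,\omega_a,\beta_a\}\times\{\alpha_{-a},\omega_{-a},\beta_{-a}\}$$
consists of four rectangles, each of which gives a nonnegative expression of the form (1). Their sum is the expression for the outer rectangle, which is zero by Step 1. So all four are zero. Since $E(\alpha)=0$, the lowest rectangle gives
$$E(\omega)-E(\alpha_a,\omega_{-a})=E(\omega_a,\alpha_{-a})=:E_a(\omega_a).$$
Applying this identity to one component after another yields
$$E(\omega)=\sum_{a=1}^tE_a(\omega_a)\qquad(\alpha\le\omega\le\beta).$$

*Step 3: anticoncentration.* Choose the $\omega_a$ independently and uniformly from the points of the middle frames $C_{a,j_a}$. Since $(j_1,\dots,j_t)$ is rich,
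$$\Pr[E(\omega)=0]\ge\gamma/4.\tag{7}$$

The number $t'$ of active middle frames is at least $t/4$. Up to an additive constant, $E_a$ is the supermodular function $\tilde F(\cdot,\alpha_{-a})$ minus $G_h$. By Lemma 10(b), in each active middle frame we can select two points at which $E_a$ differs.

Let $S$ be the set of active indices $a$ for which $\omega_a$ is one of the two selected points. Then $|S|\sim\mathrm{Bin}(t',1/24)$. Condition on $S$ and on the components outside $S$, and apply Fact A. This gives
$$\Pr[E(\omega)=0]\le\mathbb E\frac1{\sqrt{|S|+1}}\le\Big(\mathbb E\frac1{|S|+1}\Big)^{1/2}\le\sqrt{\frac{24}{t'+1}}\le\sqrt{\frac{96}t}<\frac\gamma4,$$
which contradicts (7). ∎

**Proof of the lower bound in Theorem 1 when $\lambda<6400$.** Take $t$ and $\delta$ from Proposition 12, and let $m$ be the largest even integer with $9mt\le n$. By Lemmas 7 and 10(a) and Proposition 12, the functions $F_h$, padded to $n$ variables, satisfy the hypotheses of Lemma 6 for every $\varepsilon\le1-\gamma$. By (4), $\log N=\Omega_\gamma(\sqrt n\log n)$. Since $L(n,\varepsilon)\le80\sqrt n\log(2n)$, the bound follows. ∎

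In both ranges of $\lambda$, the hard functions take integer values of absolute value at most $N^2\operatorname{poly}(n)$. These have $O(n)$ bits.

## 7. The upper bound

This is the argument of [SV]. Suppose $\operatorname{dist}(g)\ge\varepsilon$, and let $\nu$ be the number of *violated* squares, those with negative mixed difference.

For a violated square with bottom $x$ and top $x'$, the functions $y\mapsto\mathbf 1[y\ge x']$ and $y\mapsto\mathbf 1[y\le x]$ are both supermodular and have mixed difference 1 on that square. Add a large multiple of the first if $|x|\ge n/2$, and of the second otherwise. Doing this for all violated squares makes $g$ supermodular.

Let $r=\lceil\sqrt{2n\lambda}\rceil$ and $V=\sum_{j\le r}\binom nj$. The points with $\big||y|-n/2\big|>r$ have measure at most $2e^{-4\lambda}\le\varepsilon/2$. Each repair changes at most $V$ of the remaining points. Therefore
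$$\varepsilon\le\varepsilon/2+\nu V2^{-n}.$$
There are fewer than $n^22^n$ squares, so a random square is violated with probability at least $\varepsilon/(2n^2V)$. Checking $O(n^2V/\varepsilon)$ random squares gives an $\varepsilon$-tester.

If $r\le n$ then $V\le(en/r)^r$, and otherwise $V=2^n\le2^r$. In both cases $\log V=O(L(n,\varepsilon))$. Also $\log(n^2/\varepsilon)=O(\sqrt{n\lambda})$. This completes the proof of Theorem 1. ∎

## 8. Grids of fixed dimension

**Proof of Theorem 2.** All asymptotics are for $k\to\infty$ with $d$ fixed. Let $X_i=\{0,\dots,k-1\}^p$ and $b=4p$. In each coordinate, take $b$ consecutive disjoint intervals of length $\lfloor k/b\rfloor$. Their products are cells $B_\kappa\subseteq X_i$, indexed by $\kappa\in[b]^p$, each of size $D=\lfloor k/b\rfloor^p$.

Put $N=\lfloor\sqrt D\rfloor$. By the Chernoff bound, with probability $1-o(1)$ a uniformly random $h$ gives every label frequency $(1+o(1))/N$ in every cell. Fix such an $h$.

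Draw a random label triple $\sigma$. Then, independently for each $i$, draw

- $\kappa_i$ uniformly from $\{2,\dots,b-1\}^p$;
- $x_i$ uniformly from $B_{\kappa_i}\cap h_i^{-1}(\sigma_i)$;
- $y_i^\pm$ uniformly from $B_{\kappa_i\pm(1,\dots,1)}$.

This is a cross, and it is active with probability greater than $1/2$. As in Lemma 8, a specified value of an arm determines $\sigma$ and the three cells. Its probability is therefore at most
$$(1+o(1))\,N^{-2}(b-2)^{-3p}\Big(\frac ND\Big)^2\frac1D=\frac{1+o(1)}{\big((b-2)^pD\big)^3}\le\frac9{|X|},$$
where we used $(1-\frac1{2p})^p\ge\frac12$. By Corollary 5, $\operatorname{dist}(g_h)\ge1/864$.

Now replace each gadget bit by $\mathbf 1[\xi_c\ge k/2]$, where $\xi_1,\xi_2,\xi_3\in\{0,\dots,k-1\}$ are new coordinates. Call the resulting function $F_h$. Each of its mixed differences is either zero or a mixed difference of $g_h$. So for every labelling with no negative point, $F_h$ is supermodular.

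To bound the distance, choose $\xi_c^0<k/2\le\xi_c^1$ uniformly and independently for each $c$. On $X\times\prod_c\{\xi_c^0,\xi_c^1\}$ the function $F_h$ is a copy of $g_h$. Any supermodular function thus differs from $F_h$ on at least a $1/864$ fraction of this subgrid. A uniform point of the random subgrid has point probabilities within a factor $1+o(1)$ of uniform. Hence
$$\operatorname{dist}(F_h)\ge(1-o(1))/864>10^{-3}.$$

We have used $3p+3\le d$ coordinates. After padding, Lemma 6 gives the lower bound $\Omega(N^{1/8})=\Omega_d(k^{p/16})$. ∎
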